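\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\Ric{\mathrm{Ric}}
\def\AVR{\mathrm{AVR}}
\def\R{\mathcal{R}}
\def\RR{\mathbb{R}}
\def\SS{\mathbb{S}^{n-1}}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}
\def\dv{\,d\mathrm{vol}_g}

\begin{document}

\title[Gap theorem at every scale]{Gap theorem at every scale on locally conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C20, 53C21, 53C18}
\keywords{locally conformally flat, gap theorem, volume ratio}

\begin{abstract}
Consider a complete non-compact simply connected locally conformally flat manifold of dimension $n\geq3$ with non-negative Ricci curvature. We prove a two-sided estimate, with dimensional constants, between the average scalar curvature of an arbitrary geodesic ball and the volume ratio of the same ball. It contains a reverse Bishop inequality which is linear in the curvature. We also show that the rescaled average is almost monotone in the radius, and we determine the sharp constants at infinity, including in the collapsed case. This strengthens the gap theorems of Chen-Zhu, Hsiao-Lee and S.~Ma.
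\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$, $n\geq 3$, be a connected complete non-compact manifold with $\Ric\geq0$ and scalar curvature $\R$. Write $V(x,r)$ for the volume of the geodesic ball $B(x,r)$, and put
\[
k(x,r):=\fint_{B(x,r)}\R\dv,\qquad \nu(x,r):=\frac{V(x,r)}{\omega_nr^n}\in(0,1].
\]
The limit of $\nu(x,r)$ as $r\to\infty$ is denoted by $\AVR$. We study the case where $g$ is \textit{locally conformally flat}. By the classification of Zhu \cite{Zhu} and Carron-Herzlich \cite[Theorem A]{CH}, such a manifold is flat, or locally isometric to a round cylinder $\RR\times\SS$, or non-flat and globally conformal to $\RR^n$.

A gap theorem says that $k$ cannot be too small unless $g$ is flat. The model is Ni's theorem \cite{Ni}: a K\"ahler manifold with non-negative bisectional curvature is flat if $k(x_0,r)=o(r^{-2})$ at one point. For locally conformally flat metrics of bounded curvature, gap theorems were found by Chen-Zhu \cite{CZ} and L.~Ma \cite{LMa}. Hsiao-Lee \cite{HL} allowed unbounded curvature, provided that $n\geq5$ and $\int_0^\infty rk(x,r)\,dr\leq\e_0(n)$ for all $x$. The strongest result so far is due to S.~Ma \cite{SMa}, building on Ma-Qing \cite{MQ}. For every $n\geq3$, he proved flatness when $k(x_0,r)=o(r^{-2})$ or $\int_0^\infty rk(x_0,r)\,dr<\infty$. He also computed $\lim_{r\to\infty}r^{2-n}\int_{B(x_0,r)}\R\dv$, which for $n\geq4$ equals
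\[
(n-1)|\SS|\big(\AVR^{\frac{n-3}{n-1}}-\AVR\big).
\]
See also Deng \cite{Deng}. In dimension three, Chan-Lee-Li \cite{CLL} obtained the $o(r^{-2})$ gap theorem without conformal flatness.

These results describe a fixed manifold at infinity, and do not say what a bound for $k$ on one given ball implies. Moreover, when $n\geq4$ and $\AVR=0$ the limit above vanishes, so it does not detect the size of $k$. Our main result deals with both points.

\begin{thm}\label{thm:main}
For every $n\geq3$ there is $C(n)>0$ with the following property. Suppose $(M^n,g)$ is complete, non-compact, simply connected and locally conformally flat, with $\Ric\geq0$. Then for all $x\in M$ and $r>0$,
\begin{equation}\label{eqn:main}
C^{-1}\left(\nu(x,r)^{-\frac2{n-1}}-1\right)\leq r^2k(x,r)\leq C\,\nu(x,r)^{-\frac2{n-1}},
\end{equation}
and
\begin{equation}\label{eqn:mono}
s^2k(x,s)\leq C\,r^2k(x,r)\quad\text{for all }0<s\leq r.
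\end{equation}
\end{thm}

The first inequality is a reverse Bishop inequality:
\[
V(x,r)\geq\omega_nr^n\big(1+Cr^2k(x,r)\big)^{-\frac{n-1}2}.
\]
It assumes no smallness and no non-collapsing, and the same ball appears on both sides. The second inequality shows that the exponent is the right one on every ball with $\nu\leq\frac12$. Estimate \eqref{eqn:mono} is a counterpart of the monotonicity behind Ni's theorem. Without any topological assumption we obtain the following.

\begin{cor}\label{cor:gap}
Suppose $(M^n,g)$, $n\geq3$, is complete, non-compact and locally conformally flat, with $\Ric\geq0$, and let $x_0\in M$.
\begin{enumerate}
\item[(i)] If $\liminf_{r\to\infty}r^2k(x_0,r)=0$, then $g$ is flat.
\item[(ii)] If $g$ is not flat, the following are equivalent: $\AVR>0$; $\liminf_{r\to\infty}r^2k(x_0,r)<\infty$; $\sup_{x,r}r^2k(x,r)<\infty$.
\item[(iii)] $\int_{B(x,r)}\R\dv\leq C(n)r^{n-2}$ for all $x\in M$ and $r>0$.
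\end{enumerate}
\end{cor}

Part (i) needs decay only along one sequence of radii, and contains the locally conformally flat gap theorems quoted above. Part (ii) parallels the K\"ahler results of Ni, Ni-Tam and Liu recalled in \cite{CLL}. Part (iii) is the analogue of Petrunin's bound \cite{Pet} for $\sec\geq0$. Estimates on balls of finite radius are also known when $\sec\geq0$ and $\AVR$ is close to one \cite{Hu}, and upper bounds are known when $\Ric\geq0$, with constants depending on a lower volume bound \cite{NC}.

Our second result gives the best constants at infinity.

\begin{thm}\label{thm:sharp}
Suppose $(M^n,g)$, $n\geq3$, is complete, non-flat and conformal to $\RR^n$, with $\Ric\geq0$. Fix $x\in M$ and let
\[
Q(r):=\frac{r^2k(x,r)}{\nu(x,r)^{-2/(n-1)}-1}
\]
for large $r$. Then
\[
n(n-1)\leq\liminf_{r\to\infty}Q(r)\leq\limsup_{r\to\infty}Q(r)\leq(n-1)(n-2)\,n^{\frac2{n-1}}.
\]
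Both constants are attained by metrics with $\AVR=0$. If $\AVR>0$, then $Q(r)\to n(n-1)$.
\end{thm}

The cases $\AVR>0$ and $n=3$ also follow from the limit formula of \cite{SMa}. The new case is $\AVR=0$ with $n\geq4$.

\begin{rem}
The flat manifold $\mathbb S^1\times\RR^{n-1}$ shows that \eqref{eqn:main} needs simple connectivity. Conformal flatness cannot be dropped in any dimension. Indeed, if $\Sigma$ is a convex capped cylinder, then $\Sigma\times\RR^{n-2}$ has $\sec\geq0$ and contains flat balls of arbitrarily small volume ratio. We have not been able to decide whether $Q(r)\geq n(n-1)$ already holds at every finite radius.
\end{rem}

We do not use the Yamabe flow. As observed in \cite{MQ}, $\Ric\geq0$ makes the logarithm of the conformal factor a subsolution of the $n$-Laplace equation. An energy bound for this function gives the upper estimate in \eqref{eqn:main}. For the lower estimate, we normalize the conformal chart at a well chosen point and integrate the Schouten tensor along Euclidean rays. This treats balls on which $r^2k$ is small. The other balls are reduced to this case by the linear volume growth of Calabi and Yau.

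The paper is organized as follows. Section~\ref{sec:factor} contains estimates for the conformal factor. In Section~\ref{sec:upper} we bound the curvature from above. In Section~\ref{sec:volume} we bound the volume from below and prove Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}.

\section{Estimates of the conformal factor}\label{sec:factor}

Unless stated otherwise, from now on $(M,g)$ is complete and conformal to $\RR^n$, with $\Ric\geq0$. The letters $C,c$ denote positive constants depending only on $n$.

By a \textit{chart} we mean a conformal diffeomorphism $M\to\RR^n$ followed by a M\"obius transformation. It identifies $M$, minus at most one point, with $\RR^n\setminus P$. Here $P$ is empty or is a single point, which represents the end of $M$. Euclidean balls are written $D(z,\rho)$, and $D_\rho:=D(0,\rho)$. Derivatives and norms without the subscript $g$ are Euclidean. We write
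\[
g=e^{-2\psi}g_E,\qquad w=e^{\psi},\qquad u=e^{-\frac{n-2}2\psi}.
\]
The conformal change formulas read
\begin{align}
\Ric&=(n-2)\nabla^2\psi+(\Delta\psi)g_E-(n-2)\big(|\nabla\psi|^2g_E-d\psi\otimes d\psi\big),\label{eqn:Ric}\\
\R\dv&=-\tfrac{4(n-1)}{n-2}\,u\Delta u\,dz,\label{eqn:Ru}\\
\R&=2(n-1)\Delta_g\psi+(n-1)(n-2)|\nabla\psi|_g^2.\label{eqn:Rg}
\end{align}
By \eqref{eqn:Ric}, for every unit vector $e$,
\begin{equation}\label{eqn:L}
L_e\psi:=\Delta\psi+(n-2)\nabla^2\psi(e,e)\geq0.
\end{equation}
Choosing $e$ parallel to $\nabla\psi$ gives
\begin{equation}\label{eqn:nlap}
\mathrm{div}\big(|\nabla\psi|^{n-2}\nabla\psi\big)\geq0.
\end{equation}
By \eqref{eqn:Ru}, $u$ is positive and superharmonic on $\RR^n\setminus P$. Since points are removable, it extends to a positive superharmonic function on $\RR^n$. Hence $\psi$ extends to a subharmonic function on $\RR^n$, and in particular is locally bounded above. Set
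\[
\Psi(z,\rho):=\sup_{D(z,\rho)\setminus P}\psi.
\]
We start with a three-circle theorem of a standard kind; compare \cite{HaL,SMa}.

\begin{lma}\label{lma:three}
For each $z$, $\Psi(z,\rho)$ is a non-decreasing convex function of $\log\rho$.
\end{lma}
\begin{proof}
Let $\rho_1<\rho_2$, and let $\ell$ be the affine function of $\log|\cdot-z|$ which equals $\Psi(z,\rho_i)$ on $\partial D(z,\rho_i)$. It suffices to show $\psi\leq\ell$ between the two spheres. Suppose not. Then for small $\delta>0$ the function
\[
\psi-\ell+\delta\big(|\cdot|^2+\log|\cdot-p|\big)
\]
has an interior maximum outside $P=\{p\}$; the last term is omitted if $P=\emptyset$. At that point let $e$ be the radial direction from $z$. Then $L_e\ell=0$, $L_e\log|\cdot-p|\geq0$ and $L_e|\cdot|^2>0$. Together with \eqref{eqn:L}, this contradicts the non-positivity of the Hessian at a maximum.
\end{proof}

Translating or dilating the chart and adding a constant to $\psi$ preserve our setting. So the next lemma can be used on any Euclidean ball.

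\begin{lma}\label{lma:local}
There is $c_0(n)>0$ such that the following holds. Suppose $\e>0$, $\psi\leq0$ on $D_{10n}$ and $\Psi(0,1)\geq-\e$.
\begin{enumerate}
\item[(i)] For $z\in D_1$ and $0<\rho\leq1$, we have $\fint_{D(z,\rho)}e^{c_0|\psi|/\e}\leq C\rho^{-1/2}$.
\item[(ii)] If $\e\leq c_0$, then $P\cap D_1=\emptyset$, and for $z\in D_1$,
\[
\int_{\SS}\int_0^1\big(e^{|\psi(z+t\theta)|}-1\big)\,dt\,d\theta\leq C\e.
\]
\item[(iii)] If $P\cap D_1=\emptyset$, then for all $a<b$,
\[
\int_{D_{3/4}}\frac{|\nabla\psi|^n}{(\e-\psi)^n}\leq C,\qquad
\int_{D_{1/2}\cap\{a<\psi<b\}}|\nabla\psi|^n\leq C\e^{n-1}(b-a).
\]
\end{enumerate}
\end{lma}
\begin{proof}
(i) For $z\in D_{2n}$ we have $D_1\subset D(z,4n)$ and $D(z,8n)\subset D_{10n}$. Thus $-\e\leq\Psi(z,4n)\leq\Psi(z,8n)\leq0$. By Lemma~\ref{lma:three}, $\Psi(z,2\rho)-\Psi(z,\rho)\leq\e$ for all $\rho\leq4n$. Therefore
\begin{equation}\label{eqn:Psi}
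|\Psi(z,\rho)|\leq C\e\big(1+|\log\rho|\big)\quad\text{for }\rho\leq4n.
\end{equation}
Let $\rho\leq2n$. The function $h=\Psi(z,4\rho)-\psi$ is non-negative and superharmonic on $D(z,4\rho)$. The mean value inequality on the balls $D(y,2\rho)$, $y\in D(z,\rho)$, gives
\[
\fint_{D(z,\rho)}|\Psi(z,\rho)-\psi|\leq\fint_{D(z,\rho)}h\leq2^n\inf_{D(z,\rho)}h\leq2^{n+1}\e.
\]
Now let $z\in D_1$, $\rho\leq1$, and let $K$ be a cube circumscribed about $D(z,\rho)$. The last estimate shows that $\psi$ has mean oscillation at most $C\e$ on every subcube of $K$. With \eqref{eqn:Psi}, it also shows $|\fint_K\psi|\leq C\e(1+|\log\rho|)$. The John-Nirenberg inequality \cite{JN} now yields (i), once $c_0$ is small enough.

(ii) Summing (i) over the radii $2^{-j}$ gives
\[
\int_{\SS}\int_0^1e^{c_0|\psi(z+t\theta)|/\e}\,dt\,d\theta\leq C\sum_{j\geq0}2^{-j}2^{j/2}\leq C.
\]
By convexity, $e^{|\psi|}-1\leq(\e/c_0)\,e^{c_0|\psi|/\e}$, and the estimate follows. If $P=\{z\}\subset D_1$, some segment ending at $z$ would have finite $g$-length. This contradicts completeness.

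(iii) Let $h=\e-\psi$, and let $\zeta$ be a cutoff function supported in $D_1$ and equal to $1$ on $D_{3/4}$. Testing \eqref{eqn:nlap} with $\zeta^nh^{1-n}$ gives
\[
(n-1)\int\zeta^n|\nabla\log h|^n\leq n\int\zeta^{n-1}|\nabla\log h|^{n-1}|\nabla\zeta|.
\]
The first estimate follows by H\"older's inequality. Combining it with (i),
\[
\int_{D_{3/4}}|\nabla\psi|^{n-1}\leq C\Big(\int_{D_1}h^{n(n-1)}\Big)^{1/n}\leq C\e^{n-1}.
\]
Next take $\zeta$ supported in $D_{3/4}$ and equal to $1$ on $D_{1/2}$. Testing \eqref{eqn:nlap} with $\zeta\min\{(\psi-a)_+,b-a\}$ gives
\[
\int_{\{a<\psi<b\}}\zeta|\nabla\psi|^n\leq(b-a)\int|\nabla\zeta||\nabla\psi|^{n-1}\leq C\e^{n-1}(b-a).\qedhere
\]
\end{proof}

\begin{lma}\label{lma:global}
In a chart with $P=\emptyset$, the function $t\mapsto\Psi(0,e^t)$ has slope at most $2$, and $\int_{\{a<\psi<b\}}|\nabla\psi|^n\leq C(b-a)$ for all $a<b$.
\end{lma}
\begin{proof}
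By the minimum principle, $u\geq(\min_{\partial D_1}u)|z|^{2-n}$ for $|z|\geq1$. So $\psi-2\log|z|$ is bounded above there, and the slope bound follows from convexity. Apply Lemma~\ref{lma:local}(iii) to $\psi(\rho\,\cdot)-\Psi(0,10n\rho)$ with $\e=2\log(10n)$, and let $\rho\to\infty$.
\end{proof}

\section{A-priori curvature estimate}\label{sec:upper}

The measure $|\nabla\psi|^n\,dz=|\nabla\psi|_g^n\dv$ is conformally invariant, so the energy bounds above can be used on geodesic balls. We do this with the truncation method for equations with measure data \cite{BB}.

\begin{prop}\label{prop:upper}
Suppose $B(x,2r)$ lies in the domain of a chart, $\mu>0$, and
\[
\int_{B(x,2r)\cap\{a<\psi<b\}}|\nabla\psi|_g^n\dv\leq\mu^{n-1}(b-a)\quad\text{for all }a<b.
\]
Then $r^2k(x,r)\leq C(\lambda+\lambda^2)$, where $\lambda=\mu\,\nu(x,r)^{-1/(n-1)}$.
\end{prop}
\begin{proof}
Rescale so that $r=1$. Let $B=B(x,2)$ and let $\mathbf m$ be the normalized volume measure of $B$. Subtract from $\psi$ a median on $B$ and divide by $\lambda$; call the result $f$. Since $V(x,2)\geq\omega_n\nu(x,1)$, the hypothesis gives
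\[
\int_{\{|f|<t\}}|\nabla f|_g^n\,d\mathbf m\leq Ct\quad\text{for all }t>0.
\]
As $\Ric\geq0$, the Sobolev-Poincar\'e inequality \cite{MS} with exponents $2n/3$ and $2n$ gives, for Lipschitz $\varphi$,
\[
\Big\|\varphi-\int\varphi\,d\mathbf m\Big\|_{L^{2n}(\mathbf m)}\leq C\big\||\nabla\varphi|_g\big\|_{L^{2n/3}(\mathbf m)}\leq C\big\||\nabla\varphi|_g\big\|_{L^{n}(\mathbf m)}.
\]
Let $\varphi$ be $f$ truncated at $\pm t$. It has median zero, so $\|\varphi\|_{L^{2n}(\mathbf m)}\leq Ct^{1/n}$. Hence $\mathbf m\{|f|\geq t\}\leq Ct^{2-2n}$, and for $\tau>0$,
\[
\mathbf m\{|\nabla f|_g>\tau\}\leq Ct^{2-2n}+Ct\tau^{-n}.
\]
Taking $t=\tau^{n/(2n-1)}$ bounds this by $C\tau^{-2n(n-1)/(2n-1)}$. The exponent exceeds $2$ in absolute value because $n\geq3$. Thus $\fint_B|\nabla\psi|_g^2\dv\leq C\lambda^2$. Finally, integrate \eqref{eqn:Rg} against a Lipschitz cutoff function supported in $B$ and equal to $1$ on $B(x,1)$, and use $\R\geq0$ and $V(x,2)\leq2^nV(x,1)$.
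\end{proof}

By Lemma~\ref{lma:global} we may take $\mu=C$ on every ball. Since $\nu\leq1$, we conclude that
\begin{equation}\label{eqn:upper}
r^2k(x,r)\leq C\nu(x,r)^{-\frac2{n-1}}\quad\text{for all }x\in M,\ r>0.
\end{equation}

\section{Volume lower bound}\label{sec:volume}

\subsection{Balls of small average curvature}
In a given chart, we measure the deviation from the Euclidean metric by
\[
Y:=|w-1|+|\nabla w|.
\]

\begin{lma}\label{lma:ode}
Let $\gamma$ be a unit speed Euclidean segment in $\RR^n\setminus P$ of length at most $1$, along which $Y\leq\frac12$. Then $Y\leq15\big(Y(\gamma(0))+\int_\gamma\R\,dt\big)$ along $\gamma$.
\end{lma}
\begin{proof}
The Schouten tensor of $g$ is
\[
A=\frac1{n-2}\Big(\Ric-\frac{\R}{2(n-1)}g\Big)=\frac{\nabla^2w}{w}-\frac{|\nabla w|^2}{2w^2}g_E.
\]
Since $0\leq\Ric\leq\R g$, we have $-\R g\leq A\leq\R g$. So along $\gamma$ the operator norm of $\nabla^2w$ is at most $\R/w+|\nabla w|^2/(2w)\leq2\R+|\nabla w|$. Therefore $(Y\circ\gamma)'\leq2Y+2\R$ almost everywhere, and Gronwall's inequality applies.
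\end{proof}

\begin{prop}\label{prop:small}
There is $\e_0(n)>0$ such that if $r^2k(x,r)\leq\e$ for some $\e\in(0,\e_0]$, then
\[
\nu(x,r)\geq1-C\e\geq\tfrac12\qquad\text{and}\qquad s^2k(x,s)\leq C\e\quad\text{for all }s\leq r.
\]
\end{prop}
\begin{proof}
Rescale so that $r=1$, and let $B=B(x,1)$. Then $\int_B\R\dv\leq\e V(x,1)\leq\omega_n\e$. Fix $\sigma=1/(80n)$. Whenever we integrate over the Euclidean rays from a point, we discard the one ray, if any, that meets $P$.

\medskip
\textit{Step 1. Choice of the chart.} By Bishop's inequality,
\[
\int_{B(z,2)}d_g(y,z)^{1-n}\dv(y)\leq C\quad\text{for every }z.
\]
Also $V(x,1)\leq CV(x,\sigma/16)$. By Fubini's theorem there is $y\in B(x,\sigma/16)$ with
\begin{equation}\label{eqn:good}
\int_B\R(z)\,d_g(y,z)^{1-n}\dv(z)\leq C\e.
\end{equation}
Using a translation, a dilation and a special conformal transformation, choose a chart in which $y=0$, $w(0)=1$ and $\nabla w(0)=0$.

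\medskip
\textit{Step 2. Rays from $y$.} For $\theta\in\SS$, let $T(\theta)$ be the first $t\leq\frac14$ with $Y(t\theta)=\frac12$, or $\frac14$ if there is none. Put $E(\theta)=\int_0^{T(\theta)}\R(t\theta)\,dt$. For $t\leq T(\theta)$ we have $\frac12\leq w(t\theta)\leq\frac32$. Hence $d_g(y,t\theta)\leq2t$ and $t\theta\in B$. Since $d\mathrm{vol}_g=w^{-n}t^{n-1}dt\,d\theta$, \eqref{eqn:good} gives $\int_{\SS}E\,d\theta\leq C\e$.

If $E(\theta)<\frac1{30}$, Lemma~\ref{lma:ode} shows that $T(\theta)=\frac14$ and that $Y\leq15E(\theta)$ on the whole segment. So $\min\{1,Y(t\theta)\}\leq30E(\theta)$ for all $\theta$ and all $t\leq\frac14$. Therefore
\begin{equation}\label{eqn:Y}
\int_{D_{1/4}}\min\{1,Y\}\,dz\leq C\e.
\end{equation}

\medskip
\textit{Step 3. Control near $x$.} The function $(1-u)_+$ is subharmonic on $\RR^n$ and is at most $C\min\{1,Y\}$. By \eqref{eqn:Y} and the mean value inequality, $u\geq1-C\e$ on $D_{1/8}$. For $\e_0$ small this gives
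\begin{equation}\label{eqn:psiup}
\psi\leq C_1\e\leq\log2\quad\text{on }D_{1/8}=D_{10n\sigma}.
\end{equation}
Since $\psi(0)=0$, Lemma~\ref{lma:local} applies to $\psi(\sigma\,\cdot)-C_1\e$, with $C_1\e\leq c_0$ in place of $\e$. In particular $P\cap D_\sigma=\emptyset$. By \eqref{eqn:psiup}, $g\geq\frac14g_E$ on $D_\sigma$, so
\begin{equation}\label{eqn:incl}
B(x,\sigma/8)\subset B(y,\sigma/4)\subset D_{\sigma/2}.
\end{equation}
Thus $x\in D_{\sigma/2}$, and Lemma~\ref{lma:local}(ii) yields
\begin{equation}\label{eqn:len}
\int_{\SS}\ell(\theta)\,d\theta\leq C\e,\qquad\text{where }\ \ell(\theta):=\int_0^\sigma\big|e^{-\psi(x+t\theta)}-1\big|\,dt.
\end{equation}

\medskip
\textit{Step 4. Rays from $x$.} By \eqref{eqn:Y} there is $t_0\in(\sigma/2,\sigma)$ with
\[
\int_{\SS}\min\{1,Y(x+t_0\theta)\}\,d\theta\leq C\e.
\]
Let $T'(\theta)$ be the first $t\in[t_0,1]$ at which either $Y(x+t\theta)\geq\frac12$, or the segment $[x,x+t\theta]$ has $g$-length at least $1$. If there is no such $t$, let $T'(\theta)=1$. Set
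\[
E'(\theta):=\ell(\theta)+\min\{1,Y(x+t_0\theta)\}+\int_{t_0}^{T'(\theta)}\R(x+t\theta)\,dt.
\]
For $t_0<t<T'(\theta)$, the point $x+t\theta$ lies in $B$, and $w^{-n}t^{n-1}\geq c$ there. Hence the last term has integral at most $C\int_B\R\dv$ over $\SS$. With \eqref{eqn:len}, we get $\int_{\SS}E'\,d\theta\leq C\e$.

Suppose $E'(\theta)<\frac1{100}$. By Lemma~\ref{lma:ode}, $Y\leq15E'<\frac12$ for $t_0\leq t\leq T'$. So the segment $[x,x+T'\theta]$ has $g$-length at most $T'+31E'$. By the definition of $T'$, it follows that $T'\geq1-31E'$. The points $x+t\theta$ with $t<T'$ lie in $B$. Using \eqref{eqn:psiup} for $t\leq t_0$ and $Y\leq15E'$ for $t\geq t_0$, we obtain
\[
\int_{\{t>0\,:\,x+t\theta\in B\}}e^{-n\psi(x+t\theta)}t^{n-1}\,dt\geq\frac1n-C\e-CE'(\theta).
\]
After enlarging $C$, this also holds when $E'(\theta)\geq\frac1{100}$, because the right side is then negative. Integrating in $\theta$ gives $V(x,1)\geq\omega_n(1-C\e)$. This is the first assertion, for $\e_0$ small.

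\medskip
\textit{Step 5. Smaller balls.} Let $s\leq\sigma/16$. By \eqref{eqn:incl} and Lemma~\ref{lma:local}(iii), Proposition~\ref{prop:upper} applies to $B(x,2s)$ with $\mu=C\e$. Since $\nu(x,s)\geq\nu(x,1)\geq\frac12$, it gives $s^2k(x,s)\leq C\e$. For $\sigma/16\leq s\leq1$, volume comparison gives $k(x,s)\leq Ck(x,1)\leq C\e$.
\end{proof}

\subsection{Arbitrary balls}
We recall the linear volume growth of Calabi and Yau \cite{Yau} in the scale invariant form
\begin{equation}\label{eqn:CY}
V(y,s)\leq C\,\frac sr\,V(y,r)\quad\text{for }0<s\leq r.
\end{equation}
This is trivial if $r<4s$. Otherwise, take $z$ with $d_g(y,z)=t:=r/2$. Then $B(y,s)\subset B(z,t+s)\setminus B(z,t-s)$. By Bishop-Gromov, this annulus has volume at most $C(s/t)V(z,t-s)$, and $B(z,t-s)\subset B(y,r)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The flat case is trivial. On the unit cylinder, $r^2k=(n-1)(n-2)r^2$. Moreover $\nu\geq\max\{c,1-Cr^2\}$ for $r\leq1$, and $cr\leq V\leq Cr$ for $r\geq1$. So the theorem holds there as well. By the classification, we may assume that $M$ is conformal to $\RR^n$. The second inequality in \eqref{eqn:main} is then \eqref{eqn:upper}.

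Rescale so that $r=1$, and write $k=k(x,1)$ and $\nu=\nu(x,1)$. If $k\leq\e_0$, the remaining assertions follow from Proposition~\ref{prop:small} by letting $\e\downarrow k$. Suppose $k>\e_0$. We claim that
\begin{equation}\label{eqn:claim}
\nu^{-\frac2{n-1}}\leq Ck.
\end{equation}
Let $\rho=\Lambda\nu^{1/(n-1)}$, with $\Lambda(n)$ to be fixed. If $\rho\geq\frac14$, then $\nu^{-2/(n-1)}\leq16\Lambda^2\leq Ck$. If $\rho<\frac14$, then \eqref{eqn:CY} gives, for every $y\in B(x,\frac12)$,
\[
V(y,\rho)\leq C\rho V(y,\tfrac12)\leq C\rho\,\omega_n\nu=C\Lambda^{1-n}\omega_n\rho^n.
\]
Fix $\Lambda$ so large that this forces $\nu(y,\rho)<\frac12$. By Proposition~\ref{prop:small}, $\rho^2k(y,\rho)>\e_0$ for all such $y$. Choose a maximal disjoint family of balls $B(y_j,\rho)$ with $y_j\in B(x,\frac12)$. These balls lie in $B(x,1)$, and their doubles cover $B(x,\frac12)$. Hence
\[
\int_{B(x,1)}\R\dv\geq\e_0\rho^{-2}\sum_jV(y_j,\rho)\geq4^{-n}\e_0\rho^{-2}V(x,1).
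\]
This proves \eqref{eqn:claim}, and with it \eqref{eqn:main}. Finally, for $s\leq1$, we use \eqref{eqn:upper}, the monotonicity of the volume ratio and \eqref{eqn:claim} to get
\[
s^2k(x,s)\leq C\nu(x,s)^{-\frac2{n-1}}\leq C\nu^{-\frac2{n-1}}\leq Ck.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If $M$ is locally a cylinder, then $k$ is a positive constant and $\AVR=0$. So the hypothesis of (i) and all three conditions in (ii) fail. It remains to prove (i) and (ii) when $M$ is conformal to $\RR^n$. In (i), \eqref{eqn:mono} gives $k(x_0,s)=0$ for all $s$. Then $\Ric\equiv0$, and $g$ is flat because its Weyl tensor vanishes. Part (ii) follows from \eqref{eqn:main} and $\nu(x,r)\geq\AVR$.

For (iii), we may pass to the universal cover, since balls project onto balls and $\R\geq0$. There \eqref{eqn:main} gives $r^{2-n}\int_{B(x,r)}\R\dv\leq C\nu(x,r)^{\frac{n-3}{n-1}}\leq C$.
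\end{proof}

\section{Sharp constants at infinity}\label{sec:sharp}

The conformal factor is known to be asymptotically radial outside a thin set \cite{MQ,SMa}. We need an integrated form of this fact which remains informative when $\AVR=0$, and we derive it from Lemma~\ref{lma:local}. The symbol $\sim$ means that the ratio tends to $1$.

\begin{prop}\label{prop:asymp}
Let $(M,g)$ and $x$ be as in Theorem~\ref{thm:sharp}. There is a concave non-decreasing function $F$ on $[0,\infty)$, with $F(0)=0$, $F>0$ on $(0,\infty)$ and $\a:=\lim_{s\to\infty}F(s)/s\in[0,1)$, such that as $r\to\infty$,
\begin{equation}\label{eqn:asymp}
\begin{split}
V(x,r)&\sim|\SS|\int_0^rF^{n-1}\,ds,\\
\int_{B(x,r)}\R\dv&\sim(n-1)(n-2)(1-\a^2)|\SS|\int_0^rF^{n-3}\,ds.
\end{split}
\end{equation}
\end{prop}
\begin{proof}
Use a chart with $P=\emptyset$ and $x=0$. Write $z=e^t\theta$ and $\Psi(t)=\Psi(0,e^t)$. By the maximum principle, $\Psi(t)$ is the maximum of $\psi$ on $\partial D_{e^t}$. By Lemmas~\ref{lma:three} and~\ref{lma:global}, its slope increases to some $\b\in[0,2]$. If $\b=0$, then $\Psi$ is constant, so $\psi$ is constant and $g$ is flat. Hence $\b>0$. Put
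\[
\a=1-\b,\qquad f(t)=e^{t-\Psi(t)},\qquad s(t)=\int_{-\infty}^tf.
\]

\textit{Step 1. Blow-down.} Let $\psi_\tau(z)=\psi(e^\tau z)-\Psi(\tau)$ and $\psi_\infty=\b\log|z|$. Fix $L>0$. On $\{|t|\leq L\}$ we have $\psi_\tau\leq\psi_\infty+\delta_\tau$, where $0<\delta_\tau\to0$ as $\tau\to\infty$. So $h=\psi_\infty+\delta_\tau-\psi_\tau$ is non-negative there, and it equals $\delta_\tau$ somewhere on $\{t=0\}$. Taking $e$ radial in \eqref{eqn:L} gives
\[
(n-1)\partial_t^2h+\Delta_{\SS}h\leq0.
\]
By the weak Harnack inequality \cite[Theorem 8.18]{GT}, $\psi_\tau\to\psi_\infty$ in $L^1_{loc}(\RR^n\setminus\{0\})$. Since $\Delta\psi_\tau\geq0$, these Laplacians are locally bounded in $L^1$. So the convergence also holds in $W^{1,1}_{loc}$.

Fix a small $\eta>0$. For $z_0$ in a compact subset of $\RR^n\setminus\{0\}$ and all large $\tau$, the upper bound for $\psi_\tau$ and the $L^1$ convergence show that
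\begin{equation}\label{eqn:resc}
y\mapsto\psi_\tau(z_0+\eta|z_0|y)-\psi_\infty(z_0)-21n\eta
\end{equation}
satisfies the hypothesis of Lemma~\ref{lma:local} with $\e=42n\eta$. As $\eta$ is arbitrary, part (i) shows that $e^{|\psi_\tau|}$ is eventually bounded in $L^q_{loc}$ for each $q<\infty$. By part (iii) and H\"older's inequality, $\nabla\psi_\tau$ is eventually bounded in $L^{5/2}_{loc}$. Consequently, on $\RR^n\setminus\{0\}$,
\[
e^{-\psi_\tau}\to e^{-\psi_\infty}\ \text{ in }L^n_{loc},\qquad e^{-\frac{n-2}2\psi_\tau}\to e^{-\frac{n-2}2\psi_\infty}\ \text{ in }W^{1,2}_{loc}.
\]
By \eqref{eqn:Ru} and integration by parts, the scalar curvature measures of $e^{-2\psi_\tau}g_E$ converge weakly to that of $e^{2\a t}(dt^2+g_{\SS})$. The latter is
\[
(n-1)(n-2)(1-\a^2)e^{(n-2)\a t}\,dt\,d\theta.
\]

\textit{Step 2. Euclidean annuli.} The pullback of $g$ under $z\mapsto e^\tau z$ is $f(\tau)^2e^{-2\psi_\tau}g_E$, and $f(\tau+t)/f(\tau)\to e^{\a t}$ locally uniformly in $t$. So Step 1 gives, as $\tau\to\infty$,
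\begin{equation}\label{eqn:rays}
\fint_{\SS}\int_\tau^{\tau+1}e^{t-\psi(e^t\theta)}\,dt\,d\theta\sim\int_\tau^{\tau+1}f\,dt.
\end{equation}
If $\a<0$, summing \eqref{eqn:rays} would produce a ray of finite $g$-length. Thus $\a\in[0,1)$. The slope of $\log f$ lies in $[\a,1]$, so $f$ is non-decreasing, $s(t)\to\infty$, and $s'=f\leq s$.

Define $F$ by $F(s(t))=f(t)$ and $F(0)=0$. Then $F'=1-\Psi'(t)$ decreases to $\a$, so $F$ has the stated properties. By Step 1, the annulus $\{\tau<t<\tau+1\}$ has volume and total scalar curvature asymptotic to
\[
|\SS|\int_\tau^{\tau+1}f^n\,dt\qquad\text{and}\qquad(n-1)(n-2)(1-\a^2)|\SS|\int_\tau^{\tau+1}f^{n-2}\,dt
\]
respectively. Summing over annuli and using $ds=f\,dt$, we obtain \eqref{eqn:asymp} with $B(x,r)$ replaced by $D_{e^t}$, where $r=s(t)$.

\textit{Step 3. Geodesic balls.} We claim that $d_g(0,z)\sim s(\log|z|)$ as $|z|\to\infty$. Since $g\geq f^2dt^2$, we have $d_g(0,z)\geq s(\log|z|)$. For the reverse inequality, fix a small $\eta>0$ and let $|z|=e^t$ be large. By \eqref{eqn:rays}, the non-negative function
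\[
X(\theta)=\int_{-\infty}^{t+1}\big(e^{t'-\psi(e^{t'}\theta)}-f(t')\big)\,dt'
\]
has mean $o(s(t))$. So the rays with $X(\theta)\leq\eta s(t)$ cover all but a fraction $o(1)$ of the ball $D(z,\eta|z|)$. Next apply Lemma~\ref{lma:local}(ii) to \eqref{eqn:resc}, with $\tau=t$ and $z_0=z/|z|$. It shows that at least half of the radii of $D(z,\eta|z|)$ have $g$-length at most $C\eta f(t)$. Some point of this ball therefore lies both on such a ray and on such a radius. Hence
\[
d_g(0,z)\leq s(t+\eta)+\eta s(t)+C\eta f(t)\leq(1+C\eta)s(t),
\]
which proves the claim.

Thus $B(x,r)\subset D_{e^t}\subset B(x,(1+o(1))r)$ for $r=s(t)$. By concavity, $\int_0^{\lambda r}F^q\leq\lambda^{q+1}\int_0^rF^q$ for $\lambda\geq1$ and $q\geq0$. So \eqref{eqn:asymp} follows from Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $J_q(r)=\fint_0^r(F(s)/r)^q\,ds$. By Proposition~\ref{prop:asymp},
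\[
\nu(x,r)\sim nJ_{n-1},\qquad r^2k(x,r)\sim(n-1)(n-2)(1-\a^2)\frac{J_{n-3}}{J_{n-1}}.
\]
We have $J_q\to\a^q/(q+1)$ for $q>0$, and $J_0=1$. In particular $\AVR=\a^{n-1}$. If $\a>0$, then $r^2k\to n(n-1)(\a^{-2}-1)$, and so $Q\to n(n-1)$. If $\a=0$, then $\nu\to0$ and
\[
Q(r)\sim(n-1)(n-2)\,n^{\frac2{n-1}}\,J_{n-3}\,J_{n-1}^{-\frac{n-3}{n-1}}.
\]
H\"older's inequality gives $J_{n-3}\leq J_{n-1}^{(n-3)/(n-1)}$, which is the upper bound. Since $F$ is non-negative and concave, Berwald's inequality \cite{Ber} says that $((q+1)J_q)^{1/q}$ is non-increasing in $q>0$. Hence
\[
(n-2)J_{n-3}\geq(nJ_{n-1})^{\frac{n-3}{n-1}},
\]
and this is trivially true for $n=3$. This is the lower bound. It also shows that the first constant does not exceed the second, so the upper bound holds for $\a>0$ too.

For sharpness, consider $g=ds^2+F(s)^2g_{\SS}$, where $F$ is smooth, concave and non-decreasing, and $F(s)=s$ near $0$. This metric is complete, conformal to $\RR^n$, and has $\sec\geq0$. At its pole, $F$ is the function constructed in Proposition~\ref{prop:asymp}. If $F$ is eventually constant, then $Q\to(n-1)(n-2)n^{2/(n-1)}$. If $F(s)\sim s/\log s$, then $J_q\sim(\log r)^{-q}/(q+1)$ and $Q\to n(n-1)$. In both cases $\AVR=0$.
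\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} P.~B\'enilan, L.~Boccardo, T.~Gallou\"et, R.~Gariepy, M.~Pierre and J.~L.~V\'azquez, \textit{An $L^1$-theory of existence and uniqueness of solutions of nonlinear elliptic equations}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 22 (1995), 241--273.

\bibitem{Ber} L.~Berwald, \textit{Verallgemeinerung eines Mittelwertsatzes von J.~Favard f\"ur positive konkave Funktionen}, Acta Math. 79 (1947), 17--37.

\bibitem{CH} G.~Carron and M.~Herzlich, \textit{Conformally flat manifolds with nonnegative Ricci curvature}, Compos. Math. 142 (2006), 798--810.

\bibitem{CLL} P.-Y.~Chan, M.-C.~Lee and M.~Li, \textit{Volume growth and integral curvature bound for non-negatively curved three-manifolds}, arXiv:2609.24096.

\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, \textit{A gap theorem for complete noncompact manifolds with nonnegative Ricci curvature}, Comm. Anal. Geom. 10 (2002), 217--239.

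\bibitem{Deng} J.~Deng, \textit{Cohn--Vossen-type inequalities for three-manifolds and locally conformally flat manifolds}, arXiv:2606.01368.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \textit{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HaL} F.~R.~Harvey and H.~B.~Lawson, \textit{Tangents to subsolutions: existence and uniqueness, I}, Ann. Fac. Sci. Toulouse Math. 27 (2018), 777--848.

\bibitem{HL} M.~Hsiao and M.-C.~Lee, \textit{Gap Theorem on locally conformally flat manifold}, arXiv:2504.08189.

\bibitem{Hu} Q.~Hu, \textit{Scalar curvature integrals on geodesic balls}, arXiv:2610.29596.

\bibitem{NC} \textit{Integral of scalar curvature under volume non-collapse}, preprint, arXiv:2612.20365.

\bibitem{JN} F.~John and L.~Nirenberg, \textit{On functions of bounded mean oscillation}, Comm. Pure Appl. Math. 14 (1961), 415--426.

\bibitem{LMa} L.~Ma, \textit{Gap theorems for locally conformally flat manifolds}, J. Differential Equations 260 (2016), 1414--1429.

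\bibitem{SMa} S.~Ma, \textit{Cohn-Vossen theory for locally conformally flat manifolds}, arXiv:2606.13979.

\bibitem{MQ} S.~Ma and J.~Qing, \textit{On $n$-superharmonic functions and some geometric applications}, Calc. Var. Partial Differential Equations 60 (2021); arXiv:1810.10561.

\bibitem{MS} P.~Maheux and L.~Saloff-Coste, \textit{Analyse sur les boules d'un op\'erateur sous-elliptique}, Math. Ann. 303 (1995), 713--740.

\bibitem{Ni} L.~Ni, \textit{An optimal gap theorem}, Invent. Math. 189 (2012), 737--761.

\bibitem{Pet} A.~Petrunin, \textit{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009), 255--265.

\bibitem{Yau} S.-T.~Yau, \textit{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

\bibitem{Zhu} S.~Zhu, \textit{The classification of complete locally conformally flat manifolds of nonnegative Ricci curvature}, Pacific J. Math. 163 (1994), 189--199.

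\end{thebibliography}

\end{document}
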